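\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{intro}{Theorem}
\newtheorem*{brunn}{Brunn's Theorem}
\newtheorem*{bezdek}{Bezdek's Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\makeatletter
\let\c@equation\c@theorem
\makeatother
\renewcommand{\theequation}{\thetheorem}

\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\cl}{cl}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{A short proof of Bezdek's conjecture for convex bodies with an aligned center of symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


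\begin{abstract}
M.A.~Alfonseca and B.~Zawalski studied a variant of Bezdek's conjecture in which the sections of a convex body in $\R^n$ by hyperplanes through one point have axes of reflection through that point, and the reflections act along a fixed hyperplane. We give a short elementary proof of their main theorem for all $n\geq 3$, in the orthogonal and the affine setting. It rests on one first-order identity for the power of a point. It also shows that the affine statement needs an exception for $n=3$, namely truncated cones, and that there is no other exception.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The problem of recognizing a convex body from the symmetries of its sections goes back to the 1889 thesis of H.~Brunn \cite{Brunn}:

\begin{brunn}[cf. Proposition~\ref{prop:brunn}]
A convex body of dimension at least $3$ with centrally symmetric hyperplane sections is an ellipsoid.
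\end{brunn}

\noindent In 1999, K.~Bezdek asked what happens when centers of symmetry are replaced by axes (see \cite[\S3.2]{AZ}):

\begin{bezdek}
Ellipsoids and bodies of revolution are the only convex bodies in $\R^3$ whose planar sections are all axially symmetric.
\end{bezdek}

The main theorem of M.A.~Alfonseca and B.~Zawalski \cite[Theorem~1]{AZ} is a version of this conjecture in any dimension. It involves only the hyperplanes through one point, but it requires the reflections to be aligned with each other. We give a short proof of it in the following form:

\begin{intro}[cf. Theorem~\ref{thm:main}]\label{intro:main}
Let $T$ be a hyperplane through a point $p\in\R^n$, $n\geq 3$. Suppose that each section of a convex body $K$ by a hyperplane $H\neq T$ through $p$ is invariant under an (affine) reflection of $H$ along $T\cap H$, whose axis is a line through $p$. Then $K$ is a body of (affine) revolution about a line through $p$, with one exception: in the affine setting with $n=3$, it may instead be a truncated cone with apex $p$ and base parallel to $T$.
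\end{intro}

\noindent The exception does not appear in \cite{AZ}, but it is necessary. A tetrahedron with a vertex at $p$ satisfies the affine hypothesis, and it is neither an ellipsoid nor a body of affine revolution. In fact, every truncated cone as above with a non-elliptical base is a counterexample (Example~\ref{ex:cone}). Thus we prove \cite[Theorem~1]{AZ} in every case in which it is true. The proof comes down to the following statement:

\begin{intro}[cf. Proposition~\ref{prop:two}]\label{intro:two}
If two distinct convex bodies in $\R^d$, $d\geq 2$, cut concentric chords from every line that meets both, then they are concentric homothetic ellipsoids.
\end{intro}

The idea comes from the geometry of circles. The power of a point $z$ with respect to a circle is the product of the distances from $z$ to the ends of a chord through $z$, and it does not depend on the chord. For a general convex body it does. However, when the chord rotates about $z$, the logarithmic derivative of the power depends only on the midpoints of the parallel chords. So for two bodies $A\subsetneq B$ as in Theorem~\ref{intro:two}, the \emph{ratio} $\lambda(z)$ of the two powers is independent of the chord. Then $\lambda/(\lambda-1)$ is visibly quadratic on each line, and $A$ and $B$ are sublevel sets of this polynomial. Brunn's theorem, which is needed when $K$ is a cone, follows by applying Theorem~\ref{intro:two} to two projections.

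Section~\ref{sec:def} fixes the terminology, and Section~\ref{sec:history} compares our argument with earlier ones. Section~\ref{sec:aligned} contains the reduction to a family of bodies in one dimension less, and the precise statements. The proofs occupy Section~\ref{sec:proofs}, and Section~\ref{sec:notes} has a few further comments.

\section{Definitions and basic concepts}\label{sec:def}

A \emph{convex body} is a compact convex set with interior points, and a \emph{$k$-flat} is an affine subspace of dimension $k$. A set $X$ is \emph{symmetric about} $c$ if $2c-X=X$; the empty set is symmetric about every point.

Let $H$ be a flat through $p$, and let $H-p=\Lambda\oplus W$ with $\dim\Lambda=1$. The map $p+v+w\mapsto p+v-w$, where $v\in\Lambda$ and $w\in W$, is the \emph{affine reflection} of $H$ with \emph{axis} $p+\Lambda$ \emph{along} $p+W$. It is a \emph{reflection} if $\Lambda\perp W$. A \emph{body of revolution} is a convex body invariant under all isometries that fix a given line, its axis, pointwise. Its images under affine automorphisms are \emph{bodies of affine revolution}. A \emph{truncated cone} with apex $p$ and base $C$ is a set
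$$\{p+t(x-p)\mid x\in C,\ \alpha\leq t\leq\beta\},\qquad 0\leq\alpha<\beta,$$
where $C$ is a convex body in a hyperplane that misses $p$.

\begin{definition}
A family $\mathcal F$ of convex bodies in $\R^d$ is \emph{$k$-balanced} if for every $k$-flat $F$ that meets the interior of some member of $\mathcal F$, the sets $C\cap F$, $C\in\mathcal F$, are symmetric about one and the same point of $F$.
\end{definition}

We use three textbook facts about a convex body (see \cite[Chapters~1 and~2]{Schneider}). Its radial function about an interior point is Lipschitz on the unit sphere. For a dense set of vectors $\xi$, the supporting hyperplane with outer normal $\xi$ touches it at exactly one point. In the plane, its boundary has at most countably many corners. We also use the Jordan--von Neumann theorem \cite{JvN}: a norm that satisfies the parallelogram law comes from an inner product.

\section{Historical background and known results}\label{sec:history}

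\subsection{Point reflection}

Brunn's own proof required regularity of the boundary; for the general case, see G.R.~Burton (1977) \cite{Burton}. S.P.~Olovyanishnikov (1941) \cite{Olov} needed only the sections that divide the volume in a fixed ratio. As reported in \cite[\S7]{AZ}, he deduced a result close to Theorem~\ref{intro:two} for $d\geq 3$, concerning the level sets of a density that is symmetric and unimodal on each line, and he announced its planar analog. The planar case of Theorem~\ref{intro:two} is \cite[Proposition~6.1]{AZ}. None of these results is used below.

\subsection{Affine involutions}

The orthogonal case of Theorem~\ref{intro:main} originates with J.~Jer\'onimo-Castro, L.~Montejano and E.~Morales-Amaya (2011) \cite[Lemma~3.2]{JMM}, who treated a smooth boundary point $p$ in $\R^3$. Their argument is extended in \cite[Theorem~5]{AZ}, and our proof of that case is a condensed form of it.

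The difficulty lies in the affine case, for which the only earlier proof we know is that of \cite{AZ}. It starts with a central projection from $p$, which we keep, and then splits in two. For $n\geq 4$, it quotes Olovyanishnikov's theorem and computes the centroids of sections of two ellipsoids. For $n=3$, it uses Alexandrov's theorem to show that the boundaries are twice differentiable, differentiates an implicit equation twice, and quotes W.~Blaschke's characterization of ellipses by straight midcurves \cite[\S9]{Blaschke}. We replace both branches, together with the theorems they quote, by the first-order computation in Claim~\ref{claim:power} and its consequences.

\section{An aligned center of symmetry}\label{sec:aligned}

\begin{definition}\label{def:aligned}
Let $K\subset\R^n$ be a convex body and let $T$ be a hyperplane through a point $p$. We call $p$ a \emph{$T$-aligned quasi-center of (affine) reflection} for $K$ if, for every hyperplane $H\neq T$ through $p$ that meets $\Int K$, the section $K\cap H$ is invariant under an (affine) reflection of $H$ along $T\cap H$ with axis through $p$.
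\end{definition}

\noindent A $(-1)$-aligned quasi-center of (affine) $1$-reflection in the sense of \cite[Definition~4.3]{AZ} has this property. The only difference is that we ask nothing of $T$ itself, or of the hyperplanes that miss $\Int K$.

\subsection{A general proof scheme}\label{sec:scheme}

From now on $d=n-1$, and we choose orthonormal coordinates in which $p$ is the origin and $T=\R^d\times\{0\}$. Let $I$ be the set of those $t\neq 0$ for which $\R^d\times\{t\}$ meets $\Int K$. Following \cite[\S4.1]{AZ}, we project the horizontal slices of $K$ from $p$, which gives the convex bodies
$$K_t=\{x\in\R^d\mid t(x,1)\in K\},\qquad t\in I.$$
Since $\Int K\setminus T$ is dense in $K$, we have
\begin{equation}\label{eq:slices}
K=\cl\bigcup_{t\in I}t\,(K_t\times\{1\}).
\end{equation}

Suppose that $p$ is a $T$-aligned quasi-center of affine reflection, and let $F\subset\R^d$ be a hyperplane that meets the interior of some $K_t$. The linear span $H$ of $F\times\{1\}$ is a hyperplane other than $T$ that meets $\Int K$. The axis of $K\cap H$ is not horizontal, so it contains a point $(c,1)$ with $c\in F$. The affine reflection is then
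\begin{equation}\label{eq:reflection}
t(x,1)\mapsto t(2c-x,1),\qquad x\in F,\ t\neq 0.
\end{equation}
Hence all the sets $K_t\cap F$ are symmetric about $c$. In other words, \emph{the family $\{K_t\}_{t\in I}$ is $(d-1)$-balanced}.

\subsection{Statements of the results}

\begin{theorem}[cf. Theorem~\ref{intro:main}]\label{thm:main}
Let $K$ be a convex body in $\R^n$, $n\geq 3$, and let $T$ be a hyperplane through a point $p$.
\begin{enumerate}
\item[(a)] If $p$ is a $T$-aligned quasi-center of affine reflection, then either $K$ is a body of affine revolution with axis through $p$, or $n=3$ and $K$ is a truncated cone with apex $p$ whose base is parallel to $T$ and is not an ellipse.
\item[(b)] If $p$ is a $T$-aligned quasi-center of reflection, then $K$ is a body of revolution about the line through $p$ perpendicular to $T$.
\end{enumerate}
\end{theorem}

\noindent The full group of (affine) rotations about an axis, as defined in \cite{AZ}, contains the (affine) reflection in that axis. So Theorem~\ref{thm:main} also gives \cite[Theorem~2]{AZ}, with the same exception. All the exceptional bodies do occur:

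\begin{example}\label{ex:cone}
Let $C\subset\R^2$ be any convex body, and let $K=\{t(x,1)\mid x\in C,\ \alpha\leq t\leq\beta\}$ with $0\leq\alpha<\beta$. Every plane $H\neq T$ through the origin is the span of $F\times\{1\}$ for some line $F$. The set $C\cap F$ is a segment, a point or empty, so it is symmetric about some $c\in F$, and \eqref{eq:reflection} preserves $K\cap H$. Also, $K\cap T\subseteq\{p\}$. Thus the affine hypothesis holds for every plane through $p$.

On the other hand, a two-dimensional face of a body of revolution in $\R^3$ is perpendicular to the axis, since otherwise its rotations would give uncountably many such faces. It is therefore a disk. Hence, unless $C$ is an ellipse, $K$ is not a body of affine revolution, and in particular not an ellipsoid.
\end{example}

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{Many-body problems}

We first pass from hyperplanes to flats of lower dimension by a standard continuity argument (cf. \cite[Lemma~1]{GJMV} and \cite[\S6.3]{AZ}).

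\begin{lemma}\label{lem:descent}
A $(d-1)$-balanced family in $\R^d$ is $k$-balanced for all $1\leq k\leq d-1$.
\end{lemma}

\begin{proof}
Suppose that the family is $(k+1)$-balanced, where $k\leq d-2$. Let $F$ be a $k$-flat through an interior point $z$ of a member $C$. Take orthonormal vectors $e_1,e_2$ perpendicular to $F$, and put $e(\theta)=e_1\cos\theta+e_2\sin\theta$ and $F_\theta=F+\R e(\theta)$. The common center $c(\theta)$ of the sections by $F_\theta$ is the center of $C\cap F_\theta$, which varies continuously because $z\in\Int C$. Since $F_\pi=F_0$, the function $(c(\theta)-z)\cdot e(\theta)$ takes opposite values at $0$ and $\pi$, so it vanishes at some $\theta$. Then $c(\theta)\in F$, and all the sections by $F$ are symmetric about $c(\theta)$.
\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}[cf. Theorem~\ref{intro:two}]\label{prop:two}
If $A\neq B$ are convex bodies in $\R^d$, $d\geq 2$, and $\{A,B\}$ is $1$-balanced, then $A$ and $B$ are concentric homothetic ellipsoids.
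\end{proposition}

\begin{proof}
One of the bodies contains the other. Otherwise, the line through a point of $(\Int A)\setminus B$ and a point of $B\setminus A$ would carry two concentric segments, neither containing the other. Say $A\subsetneq B$. For $z\in\Int A$ and a line $L$ through $z$, let $P_A(z,L)$ be the product of the distances from $z$ to the two ends of $A\cap L$, and define $P_B(z,L)$ likewise.

\begin{claim}\label{claim:power}
The ratio $\lambda(z)=P_A(z,L)/P_B(z,L)$ does not depend on $L$.
\end{claim}

\begin{proof}
Any two lines through $z$ lie in a plane, so we may assume that $d=2$ and $z=0$. Let $L_\theta$ be the line through $0$ at angle $\theta$. The function $\theta\mapsto\log P_A(0,L_\theta)-\log P_B(0,L_\theta)$ is Lipschitz. It therefore suffices to show that its derivative vanishes whenever none of the four ends of $A\cap L_\theta$ and $B\cap L_\theta$ is a corner, as this excludes only countably many $\theta$. After a rotation, we may take $\theta=0$.

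For small $y$, let $(f_\pm(y),y)$ be the ends of the horizontal chord of $A$ at height $y$, where $f_-<0<f_+$. Both functions are differentiable at $0$. Let $r_\pm(\theta)(\cos\theta,\sin\theta)$ be the ends of $A\cap L_\theta$, where $r_-<0<r_+$. As $\theta\to 0$,
$$r_\pm(\theta)\cos\theta=f_\pm\big(r_\pm(\theta)\sin\theta\big)=r_\pm(0)+f_\pm'(0)\,r_\pm(0)\,\theta+o(\theta).$$
Thus $(\log|r_\pm|)'(0)=f'_\pm(0)$, and adding these two equalities gives
\begin{equation}\label{eq:power}
\frac{d}{d\theta}\Big|_{\theta=0}\log P_A(0,L_\theta)=(f_++f_-)'(0).
\end{equation}
But $f_++f_-$ is twice the abscissa of the midpoint of the horizontal chord, so it is the same function for $B$ as for $A$.
\end{proof}

Some line through $z$ meets $B\setminus A$, so $\lambda(z)<1$, and we may define $q=\lambda/(\lambda-1)$ on $\Int A$. On a line $L$ that meets $\Int A$, let $s$ be the signed distance from the common midpoint, so that $A\cap L=[-a,a]$ and $B\cap L=[-b,b]$. For $|s|<a$ we have $\lambda=(a^2-s^2)/(b^2-s^2)$. Hence $a<b$ and
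\begin{equation}\label{eq:q}
q=\frac{s^2-a^2}{b^2-a^2}.
\end{equation}

So $q$ is quadratic on each line. Fix a small cube in $\Int A$ with center $z_0$. Lagrange interpolation, applied to one coordinate at a time, gives a polynomial $Q$ on $\R^d$ that equals $q$ on the cube. On every line $L$ through $z_0$, the polynomial $Q$ agrees with the right-hand side of \eqref{eq:q} on an interval, and hence on all of $L$. It follows that $Q$ has degree $2$, that its quadratic part is positive definite, and that
$$A=\{Q\leq 0\},\qquad B=\{Q\leq 1\}.$$
These are concentric homothetic ellipsoids.
\end{proof}

A balanced family may consist of a single body. If $d\geq 3$, we can then produce a pair of bodies by projecting.

\begin{proposition}[Brunn's Theorem]\label{prop:brunn}
If $C$ is a convex body in $\R^d$, $d\geq 3$, and $\{C\}$ is $(d-1)$-balanced, then $C$ is an ellipsoid.
\end{proposition}

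\begin{proof}
Let $h$ be the support function of $C$, and put $g(\xi)=h(\xi)-h(-\xi)$ and $w(\xi)=h(\xi)+h(-\xi)$. A convex body is an ellipsoid exactly when $g$ is linear and the norm $w$ comes from an inner product. By the Jordan--von Neumann theorem, this means that for all $\xi,\eta$,
\begin{equation}\label{eq:parallelogram}
g(\xi+\eta)=g(\xi)+g(\eta),\qquad w(\xi+\eta)^2+w(\xi-\eta)^2=2w(\xi)^2+2w(\eta)^2.
\end{equation}
By continuity, it suffices to prove \eqref{eq:parallelogram} when the supporting hyperplane with outer normal $\xi$ touches $C$ at a single point $e$. Choose $u\neq 0$ perpendicular to $\xi$ and $\eta$, and so short that $C'=C\cap(C+u)$ is a convex body. Let $\pi$ be the orthogonal projection onto $u^\perp$. The line $e+\R u$ meets $C$ only at $e$, so it misses $C'$. Thus $\pi C'\subsetneq\pi C$.

Let $L\subset u^\perp$ be a line that meets the relative interior of $\pi C$. By Lemma~\ref{lem:descent}, the planar section $D=C\cap(L+\R u)$ is symmetric about some point $c$. Then $D\cap(D+u)$ is symmetric about $c+u/2$. The projections of these two sets are $\pi C\cap L$ and $\pi C'\cap L$, and both are symmetric about $\pi c$. So $\{\pi C',\pi C\}$ is $1$-balanced in $u^\perp$, and $\pi C$ is an ellipsoid by Proposition~\ref{prop:two}. Its support function is the restriction of $h$ to $u^\perp$, which gives \eqref{eq:parallelogram}.
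\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of the affine variant]
By \S\ref{sec:scheme}, the family $\{K_t\}_{t\in I}$ is $(d-1)$-balanced, and by Lemma~\ref{lem:descent} it is $1$-balanced. If it has two different members, then all its members are concentric homothetic ellipsoids, by Proposition~\ref{prop:two}. If it has only one member and $d\geq 3$, then that member is an ellipsoid, by Proposition~\ref{prop:brunn}. This leaves two cases.

In the first, $K_t=c+r_tE$ for all $t\in I$, where $c\in\R^d$, $r_t>0$, and $E$ is an ellipsoid centered at the origin. Let $M$ be a linear map that takes $E$ onto the unit ball. The linear automorphism $(x,t)\mapsto(M(x-tc),t)$ takes each slice in \eqref{eq:slices} onto a horizontal ball centered on the last coordinate axis. Hence $K$ is a body of affine revolution with axis $\R(c,1)$, which contains $p$.

In the second, $d=2$ and all $K_t$ equal one body $C$, which is not an ellipse. By \eqref{eq:slices}, $K\cap T\subseteq\{p\}$. So $T$ misses $\Int K$, the set $I$ is an interval on one side of $0$, and \eqref{eq:slices} is a truncated cone with apex $p$ and base $\pm(C\times\{1\})$.
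\end{proof}

\begin{proof}[Proof of the orthogonal variant]
Let $(x,t)\in\Int K$ with $t\neq 0$, and let $y\neq -x$ satisfy $\|y\|=\|x\|$. The vectors $m=(x+y)/2\neq 0$ and $u=(x-y)/2$ are perpendicular. Hence the hyperplane
$$H=\R(m,t)\oplus(m^\perp\times\{0\})$$
contains $(x,t)=(m,t)+(u,0)$. The two summands are orthogonal and the second is $T\cap H$, so the axis of $K\cap H$ must be the first. The reflection takes $(x,t)$ to $(m,t)-(u,0)=(y,t)$, and therefore $(y,t)\in K$. Since $K$ is closed, the same holds for all $(x,t)\in K$ and all $y$ with $\|y\|=\|x\|$. Thus $K$ is a body of revolution about the last coordinate axis.
\end{proof}

\section{Concluding notes}\label{sec:notes}

\subsection{An aligned center of symmetry}

The cones are missed in \cite[\S6.2]{AZ} because the planar two-body statement, which requires two different bodies, is applied there to a family that may be constant. They cannot occur if $p\in\Int K$, or if $K$ is smooth or strictly convex. We have not treated \cite[Theorems~3--5]{AZ}, which concern smaller families of hyperplanes and axes of higher dimension.

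\subsection{Many-body problems}

The one-endpoint identity behind \eqref{eq:power} is known in Finsler geometry. If $z+r(z,v)v$ is the point at which the ray from $z$ in direction $v$ leaves a smooth convex body, then $1/r$ is the Funk metric, and T.~Okada's lemma \cite{Okada} is equivalent to $\nabla_v\log r=\nabla_z r$. Our contribution is to add this identity over the two ends of a chord and compare the result for two bodies.

In the proof of Proposition~\ref{prop:brunn}, the passage from ellipsoidal projections to an ellipsoid is classical. Comparing parallel chords of equal length in a symmetric section is also a familiar device (see, e.g., \cite{MM}).

\end{document}
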